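\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bt}{\mathbf{t}}
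\newcommand{\Po}{\operatorname{Po}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Exact Range of the Poisson Law for Primes in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a uniform Hardy--Littlewood hypothesis, Jha showed that the exponential law for prime gaps of length $\lambda\log x$ holds up to $\lambda=\exp(C\sqrt{\log_2x\log_3x})$ with $C=1/\sqrt7$, and fails with $C>\sqrt2$. We prove that the transition is abrupt. It occurs in a window of width at most $\Lambda^{1/2+o(1)}$ around a critical value $\Lambda$, and $\log^2\Lambda=2\log_2x\,(\log_3x+\log_4x-2-\log2+o(1))$. We also determine, for all $\lambda\le(\log x)^{1-\eps}$, how far from its mean the number of primes in an interval of length $\lambda\log x$ obeys the Poisson law. For $\lambda=\log^\gamma x$ the answer is $(\sqrt2+o(1))(\frac1{2e}\log\lambda)^{1+1/\gamma}$ standard deviations, and beyond this point the tails exceed the Poisson tails unconditionally. The proofs rest on a sharp large deviation theorem for the random sieve.
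\end{abstract}
\maketitle

\section{Introduction}

An interval of length $\lambda\log x$ placed at random below $x$ contains about $\lambda$ primes. Cram\'er's model predicts that it contains exactly $k$ primes with probability close to
\[
\Po_k(\lambda):=e^{-\lambda}\lambda^k/k!.
\]
For fixed $\lambda$ and $k$, Gallagher \cite{Gal} deduced this from the Hardy--Littlewood conjectures, and Freiberg \cite{Fre} has recently found the second-order term. For growing $\lambda$ the same model suggests the Poisson Tail Conjecture (see \cite{FGL,Jha}).

\begin{conj}\label{conj}
For $0\le\lambda\le(\log x)^{1-\eps}$, the number of primes $p_n\le x$ with $p_{n+1}-p_n\ge\lambda\log x$ has order $xe^{-\lambda}/\log x$.
\end{conj}

Kuperberg \cite[Conjecture 1.7]{Kup} proposed that the Poisson law persists for $\lambda=(\log x)^{o(1)}$ and $k\ll(\log_2x)^2$, where $\log_j$ denotes the $j$-fold iterated logarithm. To discuss both questions for a general set $\cA\subset\N$, write
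\begin{align*}
M_\cA(x;y)&:=|\{n\le x:\ n\in\cA,\ (n,n+y]\cap\cA=\varnothing\}|,\\
N_\cA(x;y,k)&:=|\{n\le x:\ |(n,n+y]\cap\cA|=k\}|.
\end{align*}
We use the Hardy--Littlewood hypothesis in the form given by Jha \cite{Jha}.

\begin{defn}
The set $\cA$ satisfies $\mathbf{HL}[\phi,\psi]$ at $x$ if, for all sets of integers $\cH\subset[0,\phi]$ with $|\cH|\le\psi$,
\[
\bigg||\{n\le x:n+\cH\subset\cA\}|-\fS(\cH)\int_2^x\frac{dt}{\log^{|\cH|}t}\bigg|\le\frac{x}{(\log x)^{\psi}},
\]
where $\fS(\cH):=\prod_p(1-|\cH\bmod p|/p)(1-1/p)^{-|\cH|}$.
\end{defn}

Under such hypotheses, Jha \cite[Theorems 1.4, 1.6, 1.13]{Jha} proved that $M_\cA(x;\lambda\log x)\sim xe^{-\lambda}/\log x$ for $\lambda\le\lambda'$, and that this fails for $\lambda''\le\lambda=(\log x)^{o(1)}$, where
\[
\lambda'=\exp\Big(\tfrac1{\sqrt7}\sqrt{\log_2x\log_3x}\Big),\qquad
\lambda''=\exp\Big((\sqrt2+o(1))\sqrt{\log_2x\log_3x}\Big).
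\]
He also obtained the Poisson law for $1/\sqrt{\log x}\le\lambda\le\lambda'$, provided that $\max\{k,k\log(k/\lambda)\}$ is at most $\exp(\sqrt{\log_2x\log_3x/15})$. He left open the position of the threshold. We find the threshold, and then the boundary of the whole region of pairs $(\lambda,k)$ in which the Poisson law holds.

\medskip
Fix $c\in(0,1)$ and a small $\eps>0$. Throughout, $y$ is an integer that is large in terms of the fixed parameters, and
\begin{equation}\label{range}
\lambda:=\frac y{\log x}\le(\log x)^c,\qquad 0\le k\le\min\{y,\log x\}^c.
\end{equation}
Our hypothesis is that, for a suitable absolute constant $C_0$,
\begin{equation}\label{hyp}
\cA\text{ satisfies }\mathbf{HL}\big[y,\ C_0(\lambda+k+\log y)\big]\text{ at }x.
\end{equation}

The threshold is defined through the random sieve of Banks, Ford and Tao \cite{BFT}. Choose independent uniform classes $a_p\bmod p$, and let $\cS_z$ be the set of integers that avoid $a_p\bmod p$ for every prime $p\le z$. With $z:=y^4$, put
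\begin{equation}\label{defX}
S:=|\cS_z\cap(0,y]|,\qquad \bar S:=\E S,\qquad X:=S/\bar S-1.
\end{equation}
The function $\Phi(t):=\E e^{-tX}$ increases from $1$ to $\infty$ on $[0,\infty)$. We define $\Lambda=\Lambda(y)>0$ by $\Phi(\Lambda)=2$.

\begin{thm}[Sharp threshold for gaps]\label{thm:gaps}
As $y\to\infty$,
\begin{equation}\label{Lambda}
\log\Lambda=\sqrt{2\log y\,\big(\log_2y+\log_3y-2-\log2+o(1)\big)}.
\end{equation}
Assume \eqref{range} and \eqref{hyp} with $k=0$, and let $\cR$ be either of the ratios
\[
\frac{M_\cA(x;y)}{xe^{-\lambda}/\log x},\qquad \frac{N_\cA(x;y,0)}{xe^{-\lambda}}.
\]
\begin{enumerate}
\item[(i)] If $\lambda\le\Lambda-\Lambda^{1/2+\eps}$, then $\cR=1+O(y^{-\kappa})$, where $\kappa=\kappa(c)>0$.
\item[(ii)] If $\lambda\ge\Lambda+\Lambda^{1/2+\eps}$, then $\log\cR\ge(\lambda-\Lambda)\Lambda^{-1/2-\eps/2}\ge\Lambda^{\eps/2}$.
\item[(iii)] If $\lambda=\Lambda^{a+o(1)}$ with $a>1$ fixed, then $\log\cR=\Lambda^{(a+\sqrt{a^2-1})/2+o(1)}$.
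\end{enumerate}
\end{thm}

\begin{coro}\label{cor}
Under the same hypotheses, put
\[
\lambda^\pm:=\exp\sqrt{2\log_2x\,(\log_3x+\log_4x-2-\log2\pm\eps)}.
\]
Then $\cR\to1$ for $1\le\lambda\le\lambda^-$, and $\cR\to\infty$ for $\lambda^+\le\lambda\le(\log x)^c$.
\end{coro}

Beyond the threshold, the Poisson law survives for $k$ close to $\lambda$. Let $\lambda_1:=\max\{\lambda,1\}$ and
\[
T:=\begin{cases}
\Lambda/\sqrt{\lambda_1}&\text{if }\lambda\le\Lambda^{3/2},\\[1ex]
\exp\bigg(\dfrac{2\log y\,\log_2\lambda}{\log\lambda+\sqrt{\log^2\lambda-2\log^2\Lambda}}\bigg)&\text{if }\lambda>\Lambda^{3/2}.
\end{cases}
\]
Note that $T\to\infty$ with $y$.

\begin{thm}[The range of the Poisson law]\label{thm:range}
Assume \eqref{range} and \eqref{hyp}.
\begin{enumerate}
\item[(i)] If $|k-\lambda|\le T^{1-\eps}\sqrt{\lambda_1}$, then $N_\cA(x;y,k)=x\Po_k(\lambda)(1+O(y^{-\kappa}))$, where $\kappa=\kappa(c)>0$.
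\item[(ii)] If $|k-\lambda|\ge T^{1+\eps}\sqrt{\lambda_1}$, then $N_\cA(x;y,k)\ge x\Po_k(\lambda)\exp(\sqrt T)$.
\end{enumerate}
\end{thm}

When $\lambda$ is a power of $\log x$, we can locate the boundary asymptotically and identify the law that takes over. For $0<m<\lambda$ put
\[
\Omega(m):=(s/e)^{(\log y)/s},\qquad\text{where } s=\log(\lambda/m).
\]

\begin{thm}[The exact constant]\label{thm:exact}
Fix $\gamma\in(0,c)$, let $\lambda\asymp\log^\gamma x$, and assume \eqref{range} and \eqref{hyp}. Uniformly for $\sqrt\lambda\le|k-\lambda|\le\lambda^{1-\eps}$,
\begin{equation}\label{twoterm}
\frac{N_\cA(x;y,k)}x=(1+o(1))\Po_k(\lambda)+\exp\Big(-(1+o(1))\,\Omega(|k-\lambda|)\Big).
\end{equation}
Moreover, with
\[
m_0:=\sqrt{2\lambda}\,\Big(\frac{\log\lambda}{2e}\Big)^{1+1/\gamma},
\]
the ratio $N_\cA(x;y,k)/(x\Po_k(\lambda))$ tends to $1$ for $|k-\lambda|\le(1-\eps)m_0$, and to infinity for $|k-\lambda|\ge(1+\eps)m_0$.
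\end{thm}

For the primes, the second term in \eqref{twoterm} can be detected with no hypothesis.

\begin{thm}[Unconditional breakdown]\label{thm:uncond}
Fix $\gamma\in(0,1)$ and let $\lambda=y/\log x\asymp\log^\gamma x$. For either sign, and uniformly for $\sqrt\lambda\le m\le\lambda^{1-\eps}$,
\[
|\{n\le x:\pm(\pi(n+y)-\pi(n)-\lambda)\ge m\}|\ge x\exp\big(-(1+o(1))\,\Omega(m)\big).
\]
For $m\ge(1+\eps)m_0$, this exceeds the Poisson prediction by a factor tending to infinity.
\end{thm}

\subsection{Discussion of the Main Results}\

\emph{The hypothesis:} In the ranges of Theorems 1.4 and 1.6 of \cite{Jha}, the condition \eqref{hyp} is weaker than the one imposed there. Taking $y$ to be an integer is harmless, since rounding changes $\Po_k(\lambda)$ by a factor $1+O(k/y+1/\log x)$. For $\lambda\ge1/\sqrt{\log x}$ our results therefore contain those two theorems, with the error $(\log_2x)^{-10}$ replaced by a negative power of $\log x$.

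\medskip
\emph{The mechanism:} Under \eqref{hyp}, the number of elements of $\cA$ in an interval is nearly Poisson with the random mean $\lambda(1+X)$. Prescribing $a_p$ for all $p\le w$ has probability about $e^{-w}$ and can move $X$ by about $u^{-u}$, where $y=w^u$. Proposition \ref{prop:LD} shows that there is no substantially cheaper way to move $X$.

\medskip
\emph{Comparison with prior work:} The passage from Hardy--Littlewood to the random sieve, and the martingale that exposes one prime at a time, come from \cite{BFT,Jha}. Prescribing the classes of the small primes is Maier's idea \cite{Mai}, and it is how Jha reaches $\lambda''$. Lemma \ref{lem:osc} is a variant of the oscillation theorems in \cite{HM,FGHM}, and its first step is a transform argument of the kind used in \cite{GS}. The main new ingredients are the matching upper bounds. We estimate each martingale increment in $L^q$ by induction on the length of the interval, where \cite{BFT,Jha} use its worst case. The exact constant also needs a list-size bound (Lemma \ref{lem:list}) and a count of witnesses (Lemma \ref{lem:witness}). The latter is in the spirit of work on upper tails such as \cite{HMS}.

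\subsection{Plan of the paper}
Section \ref{sec:prelim} reduces $M_\cA$ and $N_\cA$ to expectations over the random sieve. Section \ref{sec:sieve}, which is unconditional, treats the large deviations of $X$. Theorem \ref{thm:gaps} is proved in Section \ref{sec:gaps}, and the other theorems in Section \ref{sec:counts}. Section \ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write
\[
L:=\log y,\qquad \ell:=\log L,\qquad U:=\sqrt{L/\ell}.
\]
Asymptotic notation refers to $y\to\infty$ and may depend on the fixed parameters. The constant $\kappa=\kappa(c)>0$ may decrease from line to line. Intervals $I$ have the form $(t,t+Y]$ with real endpoints, and $|I|=Y$. The least prime factor of $d$ is $P^-(d)$, with $P^-(1)=\infty$. Also $(S)_k:=S(S-1)\cdots(S-k+1)$ and $\|Z\|_q:=(\E|Z|^q)^{1/q}$.

For a finite set $\cQ$ of primes with classes $a_p$, let $\cS_\cQ$ be the set of integers avoiding these classes, and put
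\[
\Theta_\cQ:=\prod_{p\in\cQ}(1-1/p),\qquad D_\cQ(I):=|\cS_\cQ\cap I|-\Theta_\cQ|I|.
\]
The subscript $w$ stands for the set of primes $\le w$, and $p^-$ for the set of primes $<p$. Thus $\bar S=y\Theta_z\asymp y/L$ and $X=D_z((0,y])/\bar S$. The upper bound sieve gives $S\ll y/L$, so $|X|\le C_1$ for an absolute constant $C_1\ge1$.

For $p\notin\cQ$, the substitution $n=a_p+pn'$ gives
\begin{equation}\label{rec}
D_{\cQ\cup\{p\}}(I)=D_\cQ(I)-D',
\end{equation}
where $D'$ is the discrepancy $D_\cQ$ of an interval of length $|I|/p$, taken with respect to the classes $p^{-1}(a_{p'}-a_p)\bmod p'$ for $p'\in\cQ$.

\subsection{Results from Sieve and Probability Theory}

\begin{lem}[Rio \cite{Rio}]\label{lem:rio}
If $q\ge2$ and $\E(Z_2\mid Z_1)=0$, then $\|Z_1+Z_2\|_q^2\le\|Z_1\|_q^2+(q-1)\|Z_2\|_q^2$.
\end{lem}

\begin{lem}\label{lem:bins}
Take $n$ integers that are distinct modulo each $p\in\cQ$, and let $Z$ be the number of them in the random set $\cS_\cQ$. Then $\|Z-n\Theta_\cQ\|_q\ll\min\{n,\sqrt{qn}\}$ for $q\ge2$.
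\end{lem}

\begin{proof}
Regard the integers as bins. Each prime is a ball that falls independently into one of them or into a spare bin. The indicators of the empty bins are negatively associated and hence obey Hoeffding's inequality \cite{DR}. So $\PR(|Z-\E Z|\ge t)\le2e^{-2t^2/n}$, which gives the bound $\sqrt{qn}$. The bound $n$ is trivial.
\end{proof}

For $d\mid\prod_{p\in\cQ}p$, let $\chi_d(n)$ indicate that $n\equiv a_p\pmod p$ for all $p\mid d$. Let $\chi_d^*(n)$ indicate that, in addition, $n\not\equiv a_p\pmod p$ for all $p\in\cQ$ with $p<P^-(d)$.

\begin{lem}[Buchstab's identity with a stopping rule]\label{lem:buch}
Let $\cQ\subset[2,w]$, let $F\ge1$, and fix a sign. There are sets $\cD\subset[1,Fw^2]$ and $\cB\subset(F,Fw^2]$ of divisors of $\prod_{p\in\cQ}p$, independent of the classes $a_p$, such that
\begin{equation}\label{buch1}
\mathbf 1_{\cS_\cQ}=\sum_{d\in\cD}\mu(d)\chi_d\pm\sum_{f\in\cB}\chi_f^*.
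\end{equation}
Consequently
\begin{equation}\label{buch2}
\Big|D_\cQ(I)\mp\sum_{f\in\cB}\Delta_f\Big|\le|\cD|,\qquad
\Delta_f:=\sum_{n\in I}\chi_f^*(n)-\frac{|I|}f\Theta_{\cQ_f},
\end{equation}
where $\cQ_f:=\cQ\cap[2,P^-(f))$. Each $\Delta_f$ is a discrepancy $D_{\cQ_f}$ of an interval of length $|I|/f$.
\end{lem}

\begin{proof}
Starting from $\mathbf 1_{\cS_\cQ}=\chi_1^*$, apply the identity $\chi_d^*=\chi_d-\sum_{p\in\cQ_d}\chi_{dp}^*$ repeatedly. Leave $\chi_f^*$ unexpanded when $f>F$ and $\mu(f)$ has the chosen sign. This happens at most one step after $F$ is first exceeded, which gives \eqref{buch1}. Now sum over $I$ and subtract mean values.
\end{proof}

\begin{lem}[Reduction to the random sieve]\label{lem:transfer}
Put
\[
R_k:=\E\Big[\frac{(S)_k}{\bar S^k}e^{-\lambda X}\Big],\qquad R^*:=\Theta_z^{-1}\,\E\big[\mathbf 1_{\cS_z}(0)e^{-\lambda X}\big].
\]
Under \eqref{range} and \eqref{hyp},
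\[
\frac{N_\cA(x;y,k)}{x\Po_k(\lambda)}=(1+O(y^{-\kappa}))R_k+O(1/y),\qquad
\frac{M_\cA(x;y)}{xe^{-\lambda}/\log x}=(1+O(y^{-\kappa}))R^*+O(1/y).
\]
\end{lem}

\begin{proof}
For $N_\cA$ put $\iota=0$ and $\omega=1$. For $M_\cA$ put $\iota=1$, $k=0$ and $\omega=\mathbf 1_{\cS_z}(0)/\Theta_z$. In both cases $\E\omega=1$. Let $B_j$ be the sum of $|\{n\le x:n+\cH\subset\cA\}|$ over the $j$-element sets $\cH\subset[1,y]$, with $0$ adjoined to $\cH$ if $\iota=1$. Take $K:=\lceil C_0(\lambda+k+L)/20\rceil$. By Bonferroni's inequalities \cite[Lemma 2.4]{Jha}, our count differs from $\sum_{k\le j<K}(-1)^{j-k}\binom jkB_j$ by at most $\binom KkB_K$.

The function $G(s):=\prod_{p>z}(1-s/p)(1-1/p)^{-s}$ is entire, and $G(s)=1+O((1+|s|^2)/z)$ for $|s|\le2y^2$. For $\cH\subset[0,y]$ we have $\fS(\cH)=G(|\cH|)\Theta_z^{-|\cH|}\PR(\cH\subset\cS_z)$. With $\theta:=1/(\Theta_z\log t)$, the hypothesis therefore gives, for $j\le K$,
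\[
B_j=\int_{\sqrt x}^xG(j+\iota)\,\E\Big[\omega\binom Sj\Big]\theta^j\frac{dt}{(\log t)^\iota}+O\big(x(\log x)^{-8K}+\sqrt x(\log x)^{3K}\big).
\]
We have $K\log_2x=o(\log x)$ and $\Po_k(\lambda)/(y\log x)\ge(\log x)^{-3K}$. So these errors are acceptable, even after multiplication by $K2^K$.

For $t\ge\sqrt x$ we have $\theta\ll L/\log x$ and $\theta S\le C\lambda$, where $C:=2(1+C_1)$. If $C_0$ is large, then
\[
\sum_{j\ge K}\binom jk\binom Sj\theta^j\le\frac{(C\lambda)^k}{k!}e^{eC\lambda-(K-k)}\le\frac{\Po_k(\lambda)}y.
\]
We may thus discard $\binom KkB_K$ and complete the alternating sum in the integrand. The completed sum vanishes if $S<k$. Otherwise let $n=S-k$ and let $\nabla$ be the forward difference operator. The sum is then
\[
\binom Sk\theta^k\sum_{i=0}^n\binom ni(-\theta)^iG(k+\iota+i)
=\binom Sk\theta^k\sum_{i=0}^n\binom ni(-\theta)^i(1-\theta)^{n-i}\,\nabla^iG(k+\iota).
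\]
Cauchy's estimate gives $\nabla^iG(k+\iota)\ll i!\,y^{-2i}$, so this equals $\binom Sk\theta^k(1-\theta)^{S-k}(1+O(1/y))$. Finally, $\theta=(\lambda/\bar S)(\log x/\log t)$, whence
\[
\binom Sk\frac{\theta^k(1-\theta)^{S-k}}{(\log t)^\iota}
=\frac{\Po_k(\lambda)}{(\log x)^\iota}\,\frac{(S)_k}{\bar S^k}e^{-\lambda X}
\exp\Big(O\Big(\frac{L+\log(x/t)}{(\log x)^{1-c}}\Big)\Big).
\]
The integral of the last factor over $[\sqrt x,x]$ is $x(1+O(y^{-\kappa}))$, since $y\le\log^2x$.
\end{proof}

\section{Random Sieving}\label{sec:sieve}

For $\delta>0$ define
\[
\cI(\delta):=-\log\PR(|X|\ge\delta),\qquad \cI^\pm(\delta):=-\log\PR(\delta\le\pm X\le\delta+1/\bar S).
\]
Then $\cI$ is non-decreasing and $\cI\le\cI^\pm$. Let $r(u):=u(\log u+\log_2u-1)$. For small $\delta$ put
\[
w(\delta):=y^{1/u},\qquad\text{where } r(u)=\log(1/\delta).
\]
This section is devoted to the following result.

\begin{prop}[Large deviations of the random sieve]\label{prop:LD}
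Uniformly for $\delta_0:=y^{-3/10}\le\delta\le\exp(-\ell^3)$, each of $\cI(\delta)$, $\cI^+(\delta)$ and $\cI^-(\delta)$ equals
\begin{enumerate}
\item[(i)] $w(\delta)^{1+o(1)}$ in all cases;
\item[(ii)] $w(\delta)e^{o(U)}$ if $\log(1/\delta)\asymp\sqrt{L\ell}$;
\item[(iii)] $(1+o(1))w(\delta)$ if $\delta=y^{-\alpha}$ with $\alpha$ in a fixed compact subset of $(0,1/4)$.
\end{enumerate}
\end{prop}

Write $s=\log(1/\delta)\sim u\log u$. The equation $r(u)=\alpha L$ says that $w(\delta)^\alpha=(u\log u)/e$. Hence
\begin{equation}\label{wdelta}
\log w(\delta)\sim\frac{L\log s}s,\qquad\text{and in case (iii)}\quad w(\delta)\sim(\alpha L/e)^{1/\alpha}.
\end{equation}

\begin{rem}\label{rem:stable}
Since $r'(u)\sim\log u$, changing $s$ by $E=o(s)$ changes $\log w(\delta)$ by $O(|E|s^{-1}\log w(\delta))$. So the expression in (i) is unaffected when $E=o(s)$. Those in (ii) and (iii) are unaffected when $E=o(u)$.
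\end{rem}

We work with sifting parameters in the range
\begin{equation}\label{wrange}
L^3\le w\le y^{1/\ell^2}.
\end{equation}
This range contains $w(\delta)^{1+o(1)}$ for every $\delta$ in the proposition. For such $w$ put
\[
u:=\frac L{\log w},\qquad \xi:=\log(u\log u),\qquad \sigma(b):=1-\frac{\xi+b}{\log w}.
\]
Then $\xi\le\frac13\log w$, $L=e^{o(u)}$ and $y^{\sigma(0)-1}e^u=e^{-r(u)}$. If $\beta\to\infty$ and $\beta\le\frac12\log v$, the prime number theorem and partial summation give
\[
\sum_{p\le v}p^{-1+\beta/\log v}=(1+o(1))e^\beta/\beta+O(\log_2v).
\]
Hence, for fixed real $b$ and fixed $\rho\in(0,1)$,
\begin{equation}\label{primesum}
\sum_{p\le w}p^{-\sigma(b)}=(e^b+o(1))u,\qquad \sum_{p\le w^\rho}p^{-\sigma(b)}=o(u).
\end{equation}

\subsection{Sieving for Small Primes (Using Rankin's Method)}

\begin{lem}\label{lem:sup}
For any $w\ge2$, $\cQ\subset[2,w]$, $0\le\sigma\le1$, $|I|\ge1$, and any classes $a_p$,
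\[
|D_\cQ(I)|\le2w^{1-\sigma}|I|^\sigma\prod_{p\in\cQ}(1+p^{-\sigma}).
\]
\end{lem}

\begin{proof}
If $|I|\le w$, use $|D_\cQ(I)|\le2|I|$. If $\cQ=\varnothing$, use $|D_\cQ(I)|\le1$. Otherwise apply \eqref{rec} and induct on $|\cQ|$, noting that $|I|/p\ge1$.
\end{proof}

For $w$ in the range \eqref{wrange} and fixed $b$, it follows that
\begin{equation}\label{sup}
|D_\cQ(I)|\le|I|^{\sigma(b)}\exp\big((e^b+o(1))u\big)\qquad(\cQ\subset[2,w],\ |I|\ge1).
\end{equation}
Taking instead $w=z$ and $\sigma=1-1/\log z$, we obtain
\begin{equation}\label{long}
|D_z(I)|\le J/y\qquad\text{when } |I|=J:=y\lceil e^{8L^2}\rceil.
\end{equation}
The next lemma shows that \eqref{sup} is sharp for $b=0$ and $|I|=y$.

\begin{lem}\label{lem:osc}
Let $w$ satisfy \eqref{wrange}, and let a sign and a prime $p_1$ be given. There are a set $\cQ\subset[2,w]$ of primes with $p_1\notin\cQ$, and classes $(a_p)_{p\in\cQ}$, such that
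\[
\pm D_\cQ((0,y])\ge y\exp(-r(u)+o(u)).
\]
\end{lem}

\begin{proof}
Fix $\eta>0$. Choose $b$ large and then $a>0$ small in terms of $\eta$, and put $\sigma=\sigma(2a)$. Let $D(t)$ be the discrepancy of $(0,t]$ when it is sifted by the classes $0\bmod p$ for $p\le w$, $p\ne p_1$. Legendre's formula gives
\[
\int_0^\infty D(t)\,t^{-s-1}dt=\frac{\zeta(s)}s\prod_{p\le w,\ p\ne p_1}(1-p^{-s})\qquad(0<\Re s<1).
\]
Take $s=\sigma+i\pi/\log w$, so that $|\zeta(s)/s|\gg1$. By \eqref{primesum}, the logarithm of the modulus of the product is
\[
-\sum_{p\le w}p^{-\sigma}\cos\Big(\pi\frac{\log p}{\log w}\Big)+O(1)=(e^{2a}+o(1))u.
\]
Thus $\int_0^\infty|D(t)|t^{-\sigma-1}dt\ge\exp((e^{2a}+o(1))u)$.

Apply \eqref{sup} with the exponent $\sigma(a)$, using $|D(t)|\le t$ for $t<1$. It shows that $t\le y^{e^a}$ contributes at most $\exp(((1+a)e^a+o(1))u)$. With the exponent $\sigma(3a)$, it shows that $t\ge y^{e^{3a}}$ contributes at most $\exp(((1-a)e^{3a}+o(1))u)$. Both amounts are negligible. Hence $|D(t)|\ge t^\sigma e^u$ for some $t\in[y^{1+a},y^{1+4a}]$.

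We next shorten the interval. Apply Lemma \ref{lem:buch} to $(0,t]$ with $F=t/(ye^{\eta u}w^2)$, so that $1\le F\le Fw^2\le y^{4a}$. Choosing the sign in that lemma suitably, we get $\pm\sum_{f\in\cB}\Delta_f\ge\frac12t^\sigma e^u$ with the sign we want. Also
\[
\sum_{f\in\cB}f^{-\sigma}\le e^{4a(2a+b)u}\prod_{p\le w}(1+p^{-\sigma(-b)})\le e^{\eta u/4}.
\]
So some $f\in\cB$ satisfies
\[
\pm\Delta_f\ge\tfrac12Y^\sigma e^{(1-\eta/4)u}\ge\tfrac12y^\sigma e^{(1+\eta/4)u},\qquad Y:=t/f\in[ye^{\eta u},ye^{\eta u}w^2].
\]
Cut the corresponding interval of length $Y$ into intervals of length $y$ and a shorter remainder. By \eqref{sup}, the remainder has discrepancy at most $y^\sigma e^{(1+\eta/5)u}$. Therefore one of the full intervals $I$ has
\[
\pm D_{\cQ_f}(I)\ge\tfrac14\,yY^{\sigma-1}e^{(1-\eta/4)u}\ge y\exp(-r(u)-\eta u).
\]
Translate the integers of $I$ to $(0,y]$, and let $\eta\to0$ slowly.
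\end{proof}

\subsection{Sieving for Medium-Sized Primes (Using a List-Size Bound)}\label{sec:medium}
This subsection is needed only for case (iii) of Proposition \ref{prop:LD}. Let $\delta=y^{-\alpha}$ be as there, and put $w=w(\delta)$ and $\sigma=\sigma(0)=1-\alpha-1/\log w$. Then
\[
\sigma\ge3/4,\qquad 1-\sigma\gg1,\qquad w^{1-\sigma}=u\log u\asymp L,\qquad \log w\asymp\ell.
\]
Set
\[
W:=w\ell^3,\qquad P:=\prod_{p\le W}p,\qquad V:=\exp(L\ell^{-1/5}),\qquad H:=\exp(L\ell^{-1/10}).
\]
We have $W=e^{o(u)}=V^{o(1)}$, and every integer up to $y$ has $V^{o(1)}$ divisors. Since $\sum_{p\le W}p^{-\sigma}\ll W^{1-\sigma}/\log W\ll L\ell^{-1/4}$,
\begin{equation}\label{smooth}
\sum_{d\ W\text{-smooth}}d^{-\sigma}\le V,\qquad |\{d\le Z:d\text{ is }W\text{-smooth}\}|\le Z^\sigma V.
\end{equation}
For $\sigma':=\sigma+\log\ell/\log W$ we have $\sum_{p\le W}p^{-\sigma'}=o(u)$ and $H^{\sigma'-\sigma}=e^{o(u)}$. Rankin's method and Lemma \ref{lem:sup}, both with the exponent $\sigma'$, give
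\begin{equation}\label{short}
\sum_{d\mid P,\ d\le H}d^{-\sigma}\le e^{o(u)},\qquad |D_\cQ(I)|\le|I|^\sigma e^{o(u)}\quad(\cQ\subset[2,W],\ 1\le|I|\le H^6).
\end{equation}
We first show that very few residue classes come close to attaining the last bound.

\begin{lem}\label{lem:list}
Let $H^5\le Y\le H^6$ and $1<g\le H^2$. Let $\cQ\subset[2,W]$ be a set of primes not dividing $g$, with arbitrary classes, and let $|I|=gY$. Then at most $V^{O(1)}$ classes $\beta\bmod g$ satisfy
\[
\big||\cS_\cQ\cap I\cap(\beta+g\Z)|-Y\Theta_\cQ\big|>Y^\sigma/V.
\]
\end{lem}

\begin{proof}
Apply \eqref{buch1} with $F=YV^{3/(1-\sigma)}$. For the two choices of sign, $\sum_{d\in\cD}\mu(d)\chi_d$ is a lower and an upper bound for $\mathbf 1_{\cS_\cQ}$. Its mean value differs from $\Theta_\cQ$ by at most $\sum_{f\in\cB}1/f\le F^{\sigma-1}V=Y^{\sigma-1}V^{-2}$. It therefore suffices to show, for both signs, that
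\begin{equation}\label{fourth}
\sum_{\beta\bmod g}\Big|\sum_{d\in\cD}\mu(d)r_d(\beta)\Big|^4\le Y^{4\sigma}V^{O(1)},\qquad
r_d(\beta):=\sum_{\substack{n\in I\\ n\equiv\beta\ (g)}}\chi_d(n)-\frac Yd.
\end{equation}
Write $\mathrm e(t)=e^{2\pi it}$, and let $\bar d$ be the inverse of $d$ modulo $g$. We claim that, whenever $|c_d|\le1$,
\begin{equation}\label{restr}
\sum_{\beta\bmod g}\Big|\sum_{d\in\cD}c_d\,\mathrm e(\beta\bar d/g)\Big|^4\le Y^{4\sigma}V^{O(1)}.
\end{equation}

To see that this suffices, detect $n\equiv\beta$ with the characters $\mathrm e(j\bar d(n-\beta)/g)$ and sum the geometric series in $n$. This gives
\[
r_d(\beta)=\sum_{-g/2<j\le g/2}c_{d,j}\,\mathrm e(-j\beta\bar d/g),\qquad |c_{d,0}|\le\frac1g,\quad |c_{d,j}|\le\frac1{2|j|}\quad(j\ne0).
\]
The map $\beta\mapsto-j\beta$ is $(j,g)$-to-one, and $\sum_{1\le j\le g}(j,g)/j\le V$. So \eqref{fourth} follows from \eqref{restr} by Minkowski's inequality.

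It remains to prove \eqref{restr}. Let $Z:=\sqrt{FW^3}\ge g$, and let $\cZ$ be the set of $W$-smooth integers up to $Z$ that are coprime to $g$. Every $d\in\cD$ is a product of two elements of $\cZ$. Expanding the fourth power, we see that the left side of \eqref{restr} is at most $\sum_\beta|\Xi(\beta)|^4$, where
\[
\Xi(\beta):=\sum_{d_1,d_2\in\cZ}\mathrm e(\beta\bar d_1\bar d_2/g).
\]
Suppose that $\beta/g$ has denominator $h$ in lowest terms, and let $n_a$ be the number of $d\in\cZ$ with $\bar d\equiv a\pmod h$. Cauchy--Schwarz and Parseval give Vinogradov's bilinear bound
\[
|\Xi(\beta)|\le\sqrt h\sum_an_a^2\le\sqrt h\,|\cZ|\max_an_a.
\]
Each $d\in\cZ$ factors as $d'd''$ with $d''\le h$ and $d'\le ZW/h$, and then $d''$ is determined by $d'$ and $a$. Hence $n_a\le(ZW/h)^\sigma V$ by \eqref{smooth}, and
\[
|\Xi(\beta)|\le h^{1/2-\sigma}Z^{2\sigma}V^3\le h^{-1/4}Y^\sigma V^{O(1)}.
\]
Each $h\mid g$ arises from at most $h$ classes $\beta$, and \eqref{restr} follows.
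\end{proof}

The next lemma says that a prime $p$ can supply its factor $1+p^{-\sigma}$ in Lemma \ref{lem:sup} only at a cost of about $1/p$ in probability.

\begin{lem}\label{lem:witness}
Uniformly for $1\le|I|\le y$ and $v\ge L^2$, with probability at least $1-e^{-(1-o(1))v}$ we have
\[
|D_W(I)|\le|I|^\sigma e^{o(u)}\max_{Q\mid P,\ Q\le e^v}\ \prod_{p\mid Q}(1+p^{-\sigma}).
\]
\end{lem}

\begin{proof}
By \eqref{short} we may assume that $|I|>H^6$. Apply \eqref{buch2} with $F=|I|/(H^5W^2)$. Then $|\cD|\le|I|^\sigma$ by \eqref{smooth}, and $H^5\le|I|/f\le H^6$ for $f\in\cB$. Call $f\in\cB$ \emph{heavy} if $|\Delta_f|>(|I|/f)^\sigma/V$. By \eqref{smooth} and \eqref{short},
\[
|D_W(I)|\le|I|^\sigma\Big(2+e^{o(u)}\sum_{f\text{ heavy}}f^{-\sigma}\Big).
\]
There are at most $W$ values of $P^-(f)$, and $\log W=o(u)$, so we may treat each value $p_0$ separately. Condition on the classes $a_p$ with $p<p_0$, and let $\cG$ be the set of heavy $f$ with $P^-(f)=p_0$. Whether $f\in\cG$ now depends only on $(a_p)_{p\mid f}$.

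Let $\cE$ be the event that
\[
\sum_{f\in\cG,\ f/(f,Q)>H}f^{-\sigma}\ge1\qquad\text{for every }Q\mid P\text{ with }Q\le e^v.
\]
If this inequality fails for some $Q$, then \eqref{short} gives $\sum_{f\in\cG}f^{-\sigma}\le1+e^{o(u)}\prod_{p\mid Q}(1+p^{-\sigma})$. So we need only show that $\PR(\cE)\le e^{-(1-o(1))v}$.

Put $\nu:=\lceil\ell^{1/5}\rceil$. For a tuple $\bt=(f',g_1,\dots,g_\nu)$ of divisors of $P$, let $Q(\bt):=\operatorname{lcm}(g_1,\dots,g_\nu)$. Call $\bt$ a \emph{witness} if $Q(\bt)\ge H^{\nu/2}$ and
\begin{equation}\label{wit}
H<g_i\le H^2,\qquad f'g_i\in\cG\qquad(1\le i\le\nu).
\end{equation}
A \emph{random tuple} has independent entries, each equal to $d\mid P$ with probability proportional to $d^{-\sigma}$. By \eqref{smooth}, this probability is at least $d^{-\sigma}/V$. We make two observations.

\smallskip
(a) \emph{A fixed tuple $\bt$ can be a witness only if $(a_p)_{p\mid Q(\bt)}$ lies in a fixed set of size at most $yV^{O(\nu)}$.}

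Indeed, there are $f'\le y$ choices for $(a_p)_{p\mid f'}$. Fix one, and parametrize the progression modulo $f'$ that it defines. Lemma \ref{lem:list}, with $\cQ$ the set of primes below $p_0$, then leaves $V^{O(1)}$ choices for each $(a_p)_{p\mid g_i}$.

\smallskip
(b) \emph{Fix classes for which $\cE$ holds, and fix $Q\mid P$ with $Q\le e^v$. With probability at least $V^{-3\nu}$, a random tuple is a witness with $(Q(\bt),Q)=1$.}

Indeed, every $f\in\cG$ with $f/(f,Q)>H$ has a divisor in $(H,HW]$ coprime to $Q$. So the pair $(f',g_1)$ satisfies \eqref{wit} and $(g_1,Q)=1$ with probability at least $V^{-2}$. By Jensen's inequality, all $\nu$ pairs $(f',g_i)$ do so with probability at least $V^{-2\nu}$. The events $p\mid g_i$ are independent, and each has probability at most $p^{-3/4}$. Hence the probability that all $g_i>H$ while $Q(\bt)<H^{\nu/2}$ is at most
\[
H^{-\nu/8}\,\E\Big(\frac{g_1\cdots g_\nu}{Q(\bt)}\Big)^{1/4}\le H^{-\nu/8}\prod_p(1+2^\nu p^{-5/4})\le H^{-\nu/9}=o(V^{-2\nu}).
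\]
This proves (b).

\smallskip
Now draw independent random tuples $\bt_1,\bt_2,\dots$, independently of the classes. Stop at the first $n$ with $Q(\bt_1)\cdots Q(\bt_n)>e^v$. Declare success if $\bt_1,\dots,\bt_n$ are witnesses and the numbers $Q(\bt_i)$ are pairwise coprime. Success forces $n\le n_0:=1+\lfloor2v/(\nu\log H)\rfloor$.

Given classes in $\cE$, the probability of success is at least $V^{-3\nu n_0}$, by (b). Given the tuples, it is at most $(yV^{O(\nu)})^{n_0}e^{-v}$, by (a). Since $\nu\log V\ll L$ and $\nu\log H\ge L\ell^{1/10}$, we conclude that
\[
\PR(\cE)\le\exp\big(-v+O(n_0L)\big)=\exp\big(-v+O(v\ell^{-1/10}+L)\big).\qedhere
\]
\end{proof}

\begin{coro}\label{cor:moment}
Let $q_0:=w^\sigma\log w$, and let $q:=(1-\eta)q_0$ with $\eta\in(0,1)$ fixed. Then
\[
\|D_W(I)\|_q\le|I|^\sigma\exp(u-w/q_0+o(u))\qquad(1\le|I|\le y).
\]
\end{coro}

\begin{proof}
Note that $u\ll w/q_0=u\log u/\log w\le u$. The quantity $p^{-\sigma}-(\log p)/q_0$ is non-negative exactly when $p\le w$. So for $Q\le e^v$,
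\[
\sum_{p\mid Q}p^{-\sigma}\le\frac v{q_0}+\sum_{p\le w}\Big(p^{-\sigma}-\frac{\log p}{q_0}\Big)=\frac v{q_0}+u-\frac w{q_0}+o(u).
\]
By Lemma \ref{lem:witness}, there is $A=\exp(u-w/q_0+o(u))$ such that
\[
\PR\big(|D_W(I)|>A|I|^\sigma e^{v/q_0}\big)\le e^{-(1-\eta/2)v}\qquad(v\ge L^2).
\]
Integration gives $\E|D_W(I)|^q\ll(A|I|^\sigma)^qe^{L^2}$, and $L^2=o(q)$.
\end{proof}

\subsection{Sieving for Large Primes (Using a Martingale Recursion)}

\begin{lem}\label{lem:mart}
Let $w\ge2$, $q\ge2$, $A\ge1$ and $1/2\le\sigma\le1$. Suppose that $\|D_w(I)\|_q\le A|I|^\sigma$ whenever $1\le|I|\le y$. Then, for the same intervals and every $v\ge w$,
\[
\|D_v(I)\|_q\ll Aq^{1-\sigma}|I|^\sigma\exp\Big(4q\sum_{w<p\le v}p^{-2\sigma}\Big),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $\Pi_v:=\prod_{w<p\le v}(1+8qp^{-2\sigma})$ and $B:=CAq^{1-\sigma}$, where $C$ is a large absolute constant. We prove that $\|D_v(I)\|_q^2\le B^2|I|^{2\sigma}\Pi_v$, by induction on the number of primes in $(w,v]$. Write $Y=|I|$ and $v':=\max\{w,\min\{v,Y\}\}$.

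Let $w<p\le v'$, so that $Y/p\ge1$, and write $D_p(I)=D_{p^-}(I)-D'$ as in \eqref{rec}. Given $a_p$, the classes defining $D'$ are independent and uniform. By induction, $\|D'\|_q^2\le B^2(Y/p)^{2\sigma}\Pi_{p^-}$. Given the classes of the primes below $p$, the mean of $D'$ is $D_{p^-}(I)/p$. Thus $D_p(I)$ is the sum of $(1-1/p)D_{p^-}(I)$ and a conditionally centered variable of norm at most $2\|D'\|_q$. Repeated use of Lemma \ref{lem:rio} gives
\[
\|D_{v'}(I)\|_q^2\le A^2Y^{2\sigma}+4qB^2Y^{2\sigma}\sum_{w<p\le v}p^{-2\sigma}\Pi_{p^-}
=Y^{2\sigma}\big(A^2+\tfrac12B^2(\Pi_v-1)\big).
\]
All primes in $(v',v]$ exceed $Y$. Conditioning on the smaller primes and applying Lemma \ref{lem:bins}, we get
\[
\|D_v(I)-(\Theta_v/\Theta_{v'})D_{v'}(I)\|_q\ll\min\{Y,\sqrt{qY}\}\le q^{1-\sigma}Y^\sigma.
\]
Hence $\|D_v(I)\|_q^2\le Y^{2\sigma}\big(2A^2+O(q^{2-2\sigma})+B^2(\Pi_v-1)\big)\le B^2Y^{2\sigma}\Pi_v$.
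\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LD}]
\emph{Upper bounds for $\cI^\pm$.} By Lemma \ref{lem:osc}, there are $w=w(\delta e^{o(u)})$, a set $\cQ\subset[2,w]$ and classes with $\pm D_\cQ((0,y])\ge2\delta y$. These classes occur with probability at least $e^{-(1+o(1))w}$. Given them, $\pm X$ has mean at least $2\delta$, so $\pm X\ge\delta$ with probability at least $\delta/C_1$.

Put $S(j):=|\cS_z\cap(j,j+y]|$. These variables have the same law as $S$, and $|S(j+1)-S(j)|\le1$. By \eqref{long}, the average of $S(iy)$ over $0\le i<J/y$ is within $1$ of $\bar S$. Therefore, if $\pm X\ge\delta$, then $\delta\bar S\le\pm(S(j)-\bar S)\le\delta\bar S+1$ for some $0\le j<J$. A union bound gives
\[
\cI^\pm(\delta)\le(1+o(1))w+\log(C_1J/\delta)=(1+o(1))w.
\]
By Remark \ref{rem:stable}, this suffices in all three cases.

\smallskip
\emph{Lower bound for $\cI$ in cases (i) and (ii).} For $w$ in the range \eqref{wrange}, take $\sigma=\sigma(0)$ and $q=w^\sigma\sqrt{\log w}$. Then $q^{1-\sigma}=e^{o(u)}$. Both $w/q$ and $q\sum_{p>w}p^{-2\sigma}$ are $O(E)$, where $E:=u\log u/\sqrt{\log w}$. By \eqref{sup} and Lemma \ref{lem:mart}, $\|X\|_q\le\exp(-r(u)+o(u)+O(E))$. Markov's inequality now gives
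\[
\cI\big(\exp(-r(u)+o(u)+O(E))\big)\ge w.
\]
We always have $E=o(r(u))$, and in case (ii) we have $E=o(u)$. So Remark \ref{rem:stable} applies.

\smallskip
\emph{Lower bound for $\cI$ in case (iii).} Use the notation of Section \ref{sec:medium}, with $q$ as in Corollary \ref{cor:moment}. We have
\[
q\sum_{p>W}p^{-2\sigma}\ll w^\sigma W^{1-2\sigma}\ll L\ell^{-3/2}=o(u),\qquad y^{\sigma-1}e^u=\delta.
\]
Lemma \ref{lem:mart}, started at $W$, gives $\|X\|_q\le\delta\exp(-w/q_0+o(u))$. Since $qu\ll w$, Markov's inequality yields $\cI(\delta)\ge(1-\eta-o(1))w$. Let $\eta\to0$.
\end{proof}

\section{Endgame: Part-1 (Gaps)}\label{sec:gaps}

Proposition \ref{prop:LD} gives $\cI(\delta_0)\ge L^3$. Let $\delta_0\le\delta'\le\delta''\le C_1$ and $t\ge0$. Splitting into $O(L)$ dyadic ranges, we see that
\begin{equation}\label{dyadic}
\text{if }\cI(\delta)\ge4t\delta\text{ on }[\delta',\delta''],\quad\text{then}\quad
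\E\big[e^{t|X|};\ \delta'\le|X|\le\delta''\big]\le1/y.
\end{equation}

\subsection{Proof of \eqref{Lambda}}
Put $\beta:=\log\sqrt{L\ell/2}-1$ and $\Lambda_0:=\exp(2\sqrt{L\beta})$. The claim is that $\Lambda=\Lambda_0e^{o(U)}$. Since $\log^2\Lambda_0\sim2L\ell$, Proposition \ref{prop:LD} and \eqref{wdelta} give
\begin{equation}\label{b}
\cI(\delta)/\delta,\ \ \cI^\pm(\delta)/\delta=\Lambda_0^{b+1/(4b)+o(1)}\qquad(\delta=\Lambda_0^{-b},\ b\asymp1).
\end{equation}
Let $\Lambda_1$ be the infimum of $\cI(\delta)/\delta$ over $[\delta_0,C_1]$. By the monotonicity of $\cI$, this ratio is at least $\Lambda_0^2$ unless $1/9\le b\le2$. By \eqref{b}, the infimum is therefore approached only when $b=1/2+o(1)$, that is, when $u\log u\sim\sqrt{L\ell/2}$. For such $u$, Proposition \ref{prop:LD}(ii) shows that the logarithms of the ratios in \eqref{b} equal
\[
L/u+r(u)+o(U)=L/u+\beta u+o(U).
\]
The function $L/u+\beta u$ has minimum $\log\Lambda_0$, attained at $u=\sqrt{L/\beta}$, which lies in this range. Hence $\Lambda_1=\Lambda_0e^{o(U)}$.

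By \eqref{dyadic}, $\Phi(\Lambda_1/4)=1+o(1)$, so $\Lambda\ge\Lambda_1/4$. On the other hand,
\begin{equation}\label{Philow}
\Phi(t)\ge\exp(t\delta-\cI^-(\delta))\qquad(t\ge0).
\end{equation}
Taking the $\delta$ that corresponds to $u=\sqrt{L/\beta}$, we get $\Lambda\le2\cI^-(\delta)/\delta=\Lambda_0e^{o(U)}$. \qed

\subsection{Proof of Theorem \ref{thm:gaps} and Corollary \ref{cor}}
By Lemma \ref{lem:transfer}, we must estimate $R_0=\Phi(\lambda)$ and $R^*$. We claim that
\begin{equation}\label{palm}
|R^*-1|\ll L\,\E|e^{-\lambda X}-1|,\qquad e^{-O(L^2)}\Phi(\lambda)\le R^*\ll L\,\Phi(\lambda).
\end{equation}
The upper bounds hold because $\Theta_z^{-1}\ll L$. For the lower bound, let $j$ be the largest non-positive element of $\cS_z$. Then $S(j)\le S$, and $j>-J$ by \eqref{long}. Therefore
\[
e^{-\lambda X}\le\sum_{-J<j\le0}\mathbf 1_{\cS_z}(j)\exp\big(-\lambda(S(j)/\bar S-1)\big).
\]
Taking expectations gives $\Phi(\lambda)\le JR^*$, as required.

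Put $\delta_1:=\Lambda^{-1/2-\eps/3}$ and $\Phi_1(t):=\E[e^{-tX};\,X<-\delta_1]$. By \eqref{b} and the remarks following it, $\cI(\delta)\ge4\Lambda\delta$ on $[\delta_0,\delta_1]$. So \eqref{dyadic} gives
\[
\E\big[|e^{-tX}-1|;\ X\ge-\delta_1\big]\ll\Lambda\delta_0+1/y\ll y^{-1/4}\qquad(0\le t\le\Lambda).
\]
As $\Phi(\Lambda)=2$, it follows that $\Phi_1(\Lambda)=1+o(1)$. Moreover, $\Phi_1(t+h)\ge e^{h\delta_1}\Phi_1(t)$ for $h\ge0$.

In case (i) we deduce that $\Phi_1(\lambda)\ll\exp(-\Lambda^{2\eps/3})$, and so $\E|e^{-\lambda X}-1|\ll y^{-1/4}$. In case (ii) we deduce that $\Phi(\lambda)\gg\exp((\lambda-\Lambda)\delta_1)$. Both assertions now follow from \eqref{palm}, because $L=\Lambda^{o(1)}$.

For (iii), let $b_0:=(a-\sqrt{a^2-1})/2$ be the smaller root of $b+1/(4b)=a$. For fixed $b$ slightly above $b_0$, \eqref{b} and \eqref{Philow} give $\log\Phi(\lambda)\ge\frac12\lambda\Lambda^{-b}$. For fixed $b\in(0,b_0)$, \eqref{b} and monotonicity give $\cI(\delta)\ge4\lambda\delta$ on $[\Lambda^{-b},C_1]$. Then $\Phi(\lambda)\le\exp(\lambda\Lambda^{-b})+1$ by \eqref{dyadic}. Thus $\log\Phi(\lambda)=\Lambda^{a-b_0+o(1)}$, and \eqref{palm} completes the proof of the theorem.

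For the corollary, suppose first that $1\le\lambda\le\exp((\log_2x)^{2/3})$. Then $L=\log_2x+O((\log_2x)^{2/3})$, so \eqref{Lambda} holds with $\log x$ in place of $y$. Hence $\lambda^-\le\Lambda/2$ and $\lambda^+\ge2\Lambda$. For larger $\lambda$ we have $\lambda\ge2\Lambda$, since $y\le\log^2x$. \qed

\section{Endgame: Part-2 (Counts)}\label{sec:counts}

In the next two proofs we write $m:=|k-\lambda|$. The integrand of $R_k$ is $\Gamma:=(S)_k\bar S^{-k}e^{-\lambda X}$. It satisfies
\begin{equation}\label{Gup}
\Gamma\le(1+X)^ke^{-\lambda X}\le\exp\big(\min\{m|X|,\ m^2/\lambda\}\big),
\end{equation}
where the bound $m^2/\lambda$ comes from maximizing at $1+X=k/\lambda$. Since $k=o(\bar S)$, we also have
\begin{equation}\label{Gloc}
\log\Gamma=(k-\lambda)X+O(kX^2+k^2/\bar S)\qquad(|X|\le1/2).
\end{equation}
Note that \eqref{range} implies $\lambda\le y^{c/(1+c)}$, and that $c/(1+c)<1/2$.

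\subsection{Proof of Theorem \ref{thm:range}}
Put $B:=T\sqrt{\lambda_1}$. If $\lambda\le\Lambda^{3/2}$, let $\delta_*:=\Lambda^{-1/2}$. In this case $B=\Lambda$ and $\Lambda^{1/4}\le T\le\Lambda$.

If $\lambda>\Lambda^{3/2}$, let $\delta_*:=T/\sqrt\lambda$ and $s_*:=\log(1/\delta_*)$. We claim that
\begin{equation}\label{sstar}
s_*\sim\tfrac14\Big(\log\lambda+\sqrt{\log^2\lambda-2\log^2\Lambda}\Big)\ge\tfrac12\log\Lambda,\qquad \log T\le(\tfrac14+o(1))\log\Lambda.
\end{equation}
To check this, we may assume that $\log\lambda/\log\Lambda$ tends to a limit $a\in[3/2,\infty]$. If $a$ is finite, then $2L\log_2\lambda\sim\frac12\log^2\Lambda$, so $\log T\sim\frac14(a-\sqrt{a^2-2})\log\Lambda$. If $a=\infty$, then $\log T=o(\log\Lambda)$. In either case \eqref{sstar} follows. By \eqref{wdelta} and the definition of $T$, we then get $w(\delta_*)=T^{2+o(1)}$.

In both ranges of $\lambda$, Proposition \ref{prop:LD} and \eqref{b} thus give
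\begin{equation}\label{star}
\cI(\delta_*),\ \cI^\pm(\delta_*)=B\delta_*T^{o(1)},\qquad \lambda\delta_*\le B,\qquad B\delta_*\ge\sqrt T.
\end{equation}

\emph{Part (i).} Here $m\le BT^{-\eps}\le y^{1/4+o(1)}$ and $k\ll y^{c/(1+c)}$. By \eqref{Gloc}, $\Gamma=1+O(y^{-\kappa})$ when $|X|<\delta_0$. By Lemma \ref{lem:transfer}, it suffices to show that $|X|\ge\delta_0$ contributes $O(1/y)$ to $R_k$. If $\lambda\le\Lambda^{3/2}$, then $m\le\Lambda^{1-\eps/4}\le\Lambda_1/4$, and this follows from \eqref{Gup} and \eqref{dyadic}.

Suppose that $\lambda>\Lambda^{3/2}$. By \eqref{Gup} and \eqref{star}, the range $|X|\ge\delta_*$ contributes at most $\exp(T^{2-2\eps}-\cI(\delta_*))\le1/y$. Put $\tau:=(2-\eps/2)\log T$, so that $\tau\le s_*$ by \eqref{sstar}. For $\delta=e^{-s}\in[\delta_0,\delta_*]$, \eqref{wdelta} gives
\[
\log\cI(\delta)\ge\tau s_*/s\ge\tau-(s-s_*).
\]
Hence $\cI(\delta)\ge T^{2-\eps/2}\delta/\delta_*\ge4m\delta$, and \eqref{dyadic} handles the remaining range.

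\smallskip
\emph{Part (ii).} We have $k/\bar S\le\delta_*^2$. For $\lambda\le\Lambda^{3/2}$ this follows from $k\le y^c$, and otherwise from $k/\bar S\ll L(\log x)^{c-1}/\lambda$. Restrict the expectation to $\delta_*\le\pm X\le\delta_*+1/\bar S$, with the sign of $k-\lambda$. By \eqref{Gloc},
\[
\log R_k\ge m\delta_*-O(k\delta_*^2)-\cI^\pm(\delta_*).
\]
Since $m\ge BT^\eps$, \eqref{star} shows that $k\delta_*\le B+m\delta_*=o(m)$ and $\cI^\pm(\delta_*)=o(m\delta_*)$. So $\log R_k\ge m\delta_*/2\ge2\sqrt T$, and Lemma \ref{lem:transfer} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
Let $\sqrt\lambda\le m\le\lambda^{1-\eps}$, and put $\delta:=m/\lambda$ and $t:=m/\sqrt\lambda$. Proposition \ref{prop:LD}(iii) applies to $\delta$, and $w(\delta)\sim\Omega:=\Omega(m)$ by \eqref{wdelta}. Choose a constant $C$ with $\Omega\le L^{C/3}$, and put $\delta':=\delta L^{-C}$. By Remark \ref{rem:stable}, $\cI(\delta')\sim\Omega$. We also have $k^2=o(\bar S)$ and
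\[
\Po_k(\lambda)\,\Gamma=\frac{(S)_k}{S^k}\Po_k(\lambda(1+X))\le1,\qquad \Po_k(\lambda)=\exp\big(-(\tfrac12+o(1))t^2+O(L)\big),
\]
where the first expression is zero if $S<k$.

The range $|X|\ge\delta'$ contributes at most $e^{-\cI(\delta')}$ to $\Po_k(\lambda)R_k$. On the event $\delta\le\pm X\le\delta+1/\bar S$, with the sign of $k-\lambda$, we have $\lambda(1+X)=k+o(1)$. There $\Po_k(\lambda)\Gamma\gg k^{-1/2}$. So this range contributes exactly $\exp(-(1+o(1))\Omega)$.

By \eqref{Gloc}, the range $|X|<\delta'$ contributes $\Po_k(\lambda)\exp(O(t^2L^{-C})+o(1))$. If $t^2\le L^{C/2}$, this is $(1+o(1))\Po_k(\lambda)$. Otherwise both it and $\Po_k(\lambda)$ are at most $e^{-2\Omega}$. Together with Lemma \ref{lem:transfer}, this proves \eqref{twoterm}.

For the last assertion, note that $T=L^{1+1/\gamma+o(1)}$. Theorem \ref{thm:range} therefore covers $t\le1$ and $t\ge L^{2+2/\gamma}$. Between these limits, $\log(\lambda/m)=\frac12\log\lambda+O(\ell)$ and $L=(1+1/\gamma)\log\lambda+O(1)$. Hence
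\begin{equation}\label{Omega}
\Omega(m)\sim\Big(\frac{\log\lambda}{2e}\Big)^{2+2/\gamma}=\frac{m_0^2}{2\lambda}.
\end{equation}
The first term of \eqref{twoterm} thus dominates for $m\le(1-\eps)m_0$, and the second for $m\ge(1+\eps)m_0$. \qed

\subsection{Proof of Theorem \ref{thm:uncond}}
We use Maier's matrix method. By Page's theorem \cite[Chapter 20]{Dav}, there are an absolute constant $c_1>0$ and an integer $q_1=q_1(x)>1$ such that
\[
\pi(x;Q,a)=\frac{\operatorname{li}x}{\varphi(Q)}+O\big(xe^{-c_1\sqrt{\log x}}\big)
\]
whenever $Q\le\exp(c_1\sqrt{\log x})$, $q_1\nmid Q$ and $(a,Q)=1$. Let $p_1$ be a prime factor of $q_1$, and put $\delta=m/\lambda$. By Lemma \ref{lem:osc} and Remark \ref{rem:stable}, there is a set $\cQ$ of primes up to $(1+o(1))\Omega(m)$, omitting $p_1$, with classes such that $\pm D_\cQ((0,y])\ge3\delta y$. The product $Q$ of these primes satisfies $\log Q\le(1+o(1))\Omega(m)=(\log_2x)^{O(1)}$.

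Consider the $n\le x$ with $n\equiv-a_p\pmod p$ for all $p\in\cQ$. For these, $n+h$ is coprime to $Q$ exactly when $h\in\cS_\cQ$. The average of $\pi(n+y)-\pi(n)$ over them is therefore
\[
\frac{|\cS_\cQ\cap(0,y]|}{\Theta_\cQ}\cdot\frac{\operatorname{li}x}x+o(1)=\lambda+\lambda\,\frac{D_\cQ((0,y])}{y\Theta_\cQ}+o(1).
\]
So $\pm(\pi(n+y)-\pi(n)-\lambda)$ has average at least $2m$. It never exceeds $y$, so it is at least $m$ for $\gg x/(Qy)$ values of $n$. This is the stated bound.

For $m\ge(1+\eps)m_0$, the Poisson tail is $\exp(-(1+o(1))m^2/(2\lambda))$. The last assertion now follows from \eqref{Omega} when $m/\sqrt\lambda=L^{O(1)}$, and from $\Omega(m)=L^{O(1)}$ for larger $m$. \qed

\section{Concluding remarks and further improvements}\label{sec:final}

Formula \eqref{Lambda} determines $\Lambda$ only up to a factor $e^{o(U)}$. An asymptotic formula would seem to require much finer information on the extremal interval sieve than Lemmas \ref{lem:sup} and \ref{lem:osc} provide. Also, the window in Theorem \ref{thm:gaps} compares $\lambda$ with $\Lambda(y)$ at the same length $y$; we have not studied the local variation of $\Lambda(y)$.

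\medskip
For general $k$ and $\lambda=(\log x)^{o(1)}$, we know the boundary of the Poisson region only up to the factor $T^{o(1)}$. Finally, Theorem \ref{thm:uncond} concerns counts close to the mean and does not reach $k=0$. The failure of Conjecture \ref{conj} for the primes therefore remains conditional.

\begin{thebibliography}{99}

\bibitem{BFT} W.~Banks, K.~Ford and T.~Tao, \emph{Large prime gaps and probabilistic models}, Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{DR} D.~Dubhashi and D.~Ranjan, \emph{Balls and bins: a study in negative dependence}, Random Structures Algorithms \textbf{13} (1998), 99--124.

\bibitem{Fre} T.~Freiberg, \emph{Biases in the distribution of primes in short intervals}, arXiv:2609.33692.

\bibitem{FGHM} J.~Friedlander, A.~Granville, A.~Hildebrand and H.~Maier, \emph{Oscillation theorems for primes in arithmetic progressions and for sifting functions}, J. Amer. Math. Soc. \textbf{4} (1991), 25--86.

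\bibitem{FGL} S.~Funkhouser, D.~A.~Goldston and A.~H.~Ledoan, \emph{Distribution of large gaps between primes}, in: Irregularities in the distribution of prime numbers, Springer, 2018, 45--67.

\bibitem{Gal} P.~X.~Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{An uncertainty principle for arithmetic sequences}, Ann. of Math. \textbf{165} (2007), 593--635.

\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{HM} A.~Hildebrand and H.~Maier, \emph{Irregularities in the distribution of primes in short intervals}, J. Reine Angew. Math. \textbf{397} (1989), 162--193.

\bibitem{Jha} A.~Jha, \emph{The Poisson Tail Conjecture for primes in short intervals}, arXiv:2605.23014.

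\bibitem{Kup} V.~Kuperberg, \emph{Sums of singular series with large sets and the tail of the distribution of primes}, Q. J. Math. \textbf{74} (2023), 1457--1479.

\bibitem{Mai} H.~Maier, \emph{Primes in short intervals}, Michigan Math. J. \textbf{32} (1985), 221--225.

\bibitem{Rio} E.~Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\end{thebibliography}

\end{document}
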